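\documentclass[reqno,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{question}{Question}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Qab}{\mathbb{Q}^{\rm ab}}
\newcommand{\Ck}{\mathcal{C}_k}
\newcommand{\Ek}{\mathcal{E}_k}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title{On Siegel's problem with iterated products of\\ $E$-functions and $G$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Siegel asked in 1949 whether hypergeometric series generate the ring of $E$-functions. Fres\'an and Jossen showed that they do not, but their counter-example comes from an algebraic function by one further elementary operation. We prove that the answer remains negative when many more generators and operations are allowed. Fix any proper subfield $k$ of $\Qbar$ containing the roots of unity. Start from all algebraic series, all $G$-functions with rigid monodromy and all $G$-functions whose singularities have their ratios in $k$. Apply, as often as desired and in any order, sums, derivatives, primitives, products of $G$-functions, products of the associated $E$-functions, and Hadamard products with series of the third kind. We exhibit an $E$-function whose values at the positive integers are algebraically independent over the field generated by the values, at algebraic points, of all the $E$-functions so obtained. When $k$ is the maximal abelian extension of $\Q$, one can take the exponential generating series of the integers $\sum_j\binom nj^32^j$. The obstruction comes from the action on monodromy representations of braids that are $k$-linear in the singularities. We end with the corresponding functional result for $G$-functions.
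\end{abstract}

\section{Introduction}

Throughout, $\Qbar$ is the field of algebraic numbers in $\C$. The following two classes of series go back to Siegel \cite{siegel}.

\begin{defi}
A series $g(z)=\sum_{n\ge0}a_nz^n\in\Qbar[[z]]$ is a $G$-function if it satisfies a non-zero linear differential equation over $\Qbar(z)$, and if the Galois conjugates of $a_n$ and the least common denominator of $a_0,\ldots,a_n$ grow at most geometrically. The $E$-functions are the series $E_g(z):=\sum_{n\ge0}a_nz^n/n!$, where $g$ is a $G$-function.
\end{defi}

The basic examples are the hypergeometric $E$-functions
\begin{equation}\label{eq:hyp}
\sum_{n=0}^\infty\frac{(a_1)_n\cdots(a_p)_n}{n!\,(b_1)_n\cdots(b_q)_n}\,\lambda^nz^{(q-p+1)n},
\end{equation}
with $q\ge p$, rational parameters and $\lambda\in\Qbar$. In \cite[Chapter II, \S9]{siegellivre}, Siegel wondered whether there are essentially any others.

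\begin{question}[Siegel]\label{q1}
Do the series \eqref{eq:hyp} generate the $\Qbar$-algebra of $E$-functions?
\end{question}

Gorelov \cite{gorelov} showed that they account for all $E$-functions of differential order at most~2. Fischler and Rivoal \cite{FR} proved that a positive answer would contradict standard conjectures on periods. They also raised a similar question for $G$-functions, in which algebraic substitutions are allowed. Both questions have since been answered in the negative, the first by Fres\'an and Jossen \cite{FJ} and the second by Fres\'an, Lam and Qin \cite{FLQ}.

Each of these questions involves a single multiplication. However, two $G$-functions $g=\sum a_nz^n$ and $h=\sum b_nz^n$ can be multiplied in three ways. Besides $gh$, the binomial and Hadamard products
$$
g*h:=\sum_{n=0}^\infty\bigg(\sum_{j=0}^n\binom nja_jb_{n-j}\bigg)z^n,\qquad g\odot h:=\sum_{n=0}^\infty a_nb_nz^n
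$$
are $G$-functions, and $E_{g*h}=E_gE_h$. Mixing these products gives much more than using one of them. For instance, the counter-example of \cite{FJ} is $E_{g\odot h}$ with $g$ algebraic and $h$ hypergeometric. One might therefore hope that Siegel only started from too few functions and too few operations. To test this, we fix a field $k$ with $\Qab\subset k\subset\Qbar$, where $\Qab$ is generated by the roots of unity.

We say that a $G$-function is {\em of type $k$} if the singularities in $\C^*$ of its analytic continuations all lie in $\lambda k$, for some $\lambda\in\Qbar^*$. No condition is put on its order or its monodromy. An irreducible monodromy representation is {\em rigid} if it is determined up to isomorphism by the conjugacy classes of its local monodromies.

\begin{defi}\label{def:C}
We denote by $\Ck$ the smallest $\Qbar$-vector space of $G$-functions such that:
\begin{enumerate}
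\item[$(a)$] $\Ck$ contains every $G$-function for which each composition factor of the monodromy representation has finite image or is rigid;
\item[$(b)$] if $g,h\in\Ck$, then $g'$, $gh$ and $g*h$ are in $\Ck$;
\item[$(c)$] if $g\in\Ck$ and $h$ is a $G$-function of type $k$, then $g\odot h\in\Ck$.
\end{enumerate}
We put $\Ek:=\{E_g,\ g\in\Ck\}$, and we let ${\bf K}_k$ be the field generated by the numbers $f(\alpha)$ with $f\in\Ek$ and $\alpha\in\Qbar$.
\end{defi}

The ring $\Ek$ contains the series \eqref{eq:hyp}, the counter-example of \cite{FJ}, and hypergeometric series of Lauricella type in any number of variables; see \S\ref{ssec:examples}.

\begin{question}\label{q2}
Does every $E$-function belong to $\Ek$?
\end{question}

This is trivially so for $k=\Qbar$. Our main result shows that it fails for every other $k$, and that it fails even for values. For $c\in\Qbar$, set
$$
g_c(z):=\sum_{n=0}^\infty\bigg(\sum_{j=0}^n\binom nj^3c^{3j}\bigg)z^n,\qquad F_c:=E_{g_c}.
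$$

\begin{theo}\label{th:main}
Let $c>0$ be a real algebraic number such that $1+c^3$, $c$ and $c^2$ are linearly independent over $k$. Then:
\begin{enumerate}
\item[$(i)$] The $E$-function $F_c$ is transcendental over the field generated by $\Ek$.
\item[$(ii)$] If $\alpha_1,\ldots,\alpha_m\in\Qbar^*$ have pairwise distinct moduli, then $F_c(\alpha_1),\ldots,F_c(\alpha_m)$ are algebraically independent over ${\bf K}_k$.
\end{enumerate}
Such a number $c$ exists whenever $k\ne\Qbar$.
\end{theo}

If $k$ is the field of numbers expressible by radicals, one can take the real root of $c^5=c+1$. If $k=\Qab$, one can take $c=\sqrt[3]2$, which gives the following statement.

\begin{coro}
Let
$$
F(z)=\sum_{n=0}^\infty\bigg(\sum_{j=0}^n\binom nj^32^j\bigg)\frac{z^n}{n!}=1+3z+21\frac{z^2}{2!}+171\frac{z^3}{3!}+\cdots.
$$
For every $\alpha\in\Qbar^*$, the number $F(\alpha)$ is transcendental over ${\bf K}_{\Qab}$. The numbers $F(1)$, $F(2)$, $F(3),\ldots$ are algebraically independent over this field.
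\end{coro}

In \S\ref{sec:comments} we discuss the scope of the theorem and its relation to earlier work. In \S\ref{sec:motions} we show that the monodromy of any element of $\Ck$ is periodic under certain braids (Theorem~\ref{th:periodic}), and in \S\ref{sec:gc} that the monodromy of $g_c$ is not. This already answers Question~\ref{q2}. We transfer these results to $E$-functions in \S\ref{sec:fourier} and prove Theorem~\ref{th:main} in \S\ref{sec:proof}. The case of $G$-functions is treated in \S\ref{sec:G}.

\section{Comments on Theorem \ref{th:main}}\label{sec:comments}

\subsection{The ring $\Ek$}\label{ssec:examples}

By $(a)$, the space $\Ck$ contains all algebraic series. Since $h=\frac1{1-z}\odot h$, it contains all $G$-functions of type $k$. Taking $h=1/(1-\lambda z)$ and $h=\sum z^n/(n+1)$ in $(c)$, we see that $\Ck$ is stable under $g(z)\mapsto g(\lambda z)$, under $\int_0^z$, and under the shift $\sum a_nz^n\mapsto\sum a_{n+1}z^n$. Hence $\Ek$ is a $\Qbar[z]$-algebra, stable under $\frac d{dz}$, $\int_0^z$ and $z\mapsto\lambda z$ for $\lambda\in\Qbar$.

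The $G$-function associated with \eqref{eq:hyp} is a ${}_{q+1}F_q$ series in $\lambda r^rz^r$, where $r=q-p+1$. The ratios of its singularities are roots of unity, so it is of type $k$. Thus $\Ek$ contains Siegel's algebra. It also contains the following functions.
\begin{itemize}
\item The series
$$
\sum_{n_1,\ldots,n_r\ge0}\frac{(a_1)_{n}\cdots(a_p)_{n}}{(b_1)_{n}\cdots(b_p)_{n}}\,u_1(n_1)\cdots u_r(n_r)\,z^{n},\qquad n=n_1+\cdots+n_r,
$$
with rational parameters, whenever each $\sum_n u_i(n)z^n$ is in $\Ek$. These include the confluent Lauricella series $\Phi_2$ and $\Psi_2$ in any number of variables, restricted to algebraic lines through the origin.
\item The integrals $\int_0^1e^{zP(t)}dt$ with $P\in\Qbar[t]$. Their $G$-functions are linear forms in logarithms of algebraic functions, with algebraic functions as coefficients, so $(a)$ applies.
\item The series $\sum_n\big(\sum_{1\le j<n}\alpha^j/j^s\big)z^n/n!$, proposed in \cite{FR} as possible counter-examples to Question~\ref{q1}.
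\item Every $E_g$ such that $g$ has its singularities in $k$. Examples are the exponential generating series of the Ap\'ery numbers, and $F_c$ itself when $c\in k$.
\end{itemize}

\subsection{The method and its limits}

The proofs in \cite{FJ} and \cite{FLQ} rest on Goursat's lemma, which controls the Galois group of a product in terms of those of its factors. It applies to one multiplication at a time. Here we need a property that survives an unbounded alternation of several.

The singularities $1/\rho$ of a binomial product are obtained by adding the numbers $\rho$ attached to the factors, and those of a Hadamard product by multiplying them. We therefore move all the points of $\Qbar$ at once, along loops that depend $k$-linearly on the point. The operations of Definition~\ref{def:C} are compatible with these motions.

The action of braids on monodromy data, and the significance of its finite orbits, are classical in the theory of isomonodromic deformations; see \cite{DM}. Its compatibility with Katz's middle convolution \cite{katzRLS} is due to Dettweiler and Reiter \cite{DR}, and Lemma~\ref{lem:conv} below is of the same nature. The use of the Fourier--Laplace transform and of differential Galois groups in Siegel's problem comes from \cite{FJ}. For other recent results on the ring of values of $E$-functions, see \cite{AF,FRfield}.

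Two operations escape the method. The first is the Hadamard product of two series neither of which is of type $k$; we do not know what happens if it is allowed. The second is the substitution of an arbitrary algebraic function. Some restriction is needed there: by Belyi's theorem, any Fuchsian equation over $\Qbar(z)$ is a factor of a rational pullback of an equation singular only at $0,1,\infty$. In fact $g_c$ is such a pullback, by \eqref{eq:pullback}.

\section{Linear motions of singularities}\label{sec:motions}

\subsection{Definition of the transport}

\begin{defi}
A motion is a family $(\delta_t)_{0\le t\le1}$ of injective $k$-linear maps $\Qbar\to\C$ such that $\delta_0$ and $\delta_1$ are the inclusion, and $t\mapsto\delta_t(a)$ is smooth for every $a\in\Qbar$.
\end{defi}

\begin{lem}\label{lem:motion}
Let $b_1,\ldots,b_r\in\Qbar$ be linearly independent over $k$, let $\gamma_i:[0,1]\to\C$ be a smooth loop based at $b_i$, and let $\varepsilon>0$. There is a motion such that $|\delta_t(b_i)-\gamma_i(t)|<\varepsilon$ for all $t$ and $1\le i\le r$.
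\end{lem}

\begin{proof}
Complete the $b_i$ to a countable basis of $\Qbar$ over $k$, and let $\gamma_i$ be the constant loop at $b_i$ for $i>r$. We set $\delta_t(b_i)=\gamma_i(t)+u_it(1-t)$, choosing $u_i\in\C$ inductively so that $|u_i|<\varepsilon$ and
$$
\delta_t(b_i)\notin\sum_{j<i}k\,\delta_t(b_j)\qquad\text{for }0<t<1.
$$
Since $k$ is countable, the excluded values of $u_i$ lie on countably many smooth arcs. They form a set of measure zero, so the choice is possible.
\end{proof}

All sheaves are sheaves of $\C$-vector spaces, and local systems have finite rank. Let ${\bf D}$ be the derived category of bounded complexes on $\C$ whose cohomology sheaves have finite-dimensional stalks and are locally constant outside a finite subset of $\Qbar$.

Fix a motion $\delta$. A finite set $S\subset\Qbar$ divides $\C\times[0,1]$ into {\em strata}: the disjoint arcs $\{(\delta_t(s),t)\}$ for $s\in S$, and their complement. A {\em family} is a bounded complex $\mathcal A$ on $\C\times[0,1]$ whose cohomology sheaves are local systems on each stratum, for some $S$. We write $\mathcal A_t$ for its restriction to $\C\times\{t\}$.

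There is a compactly supported isotopy $(\varphi_t)$ of $\C$ with $\varphi_0={\rm id}$ and $\varphi_t(s)=\delta_t(s)$ for $s\in S$. The pullback of $\mathcal A$ by $(\zeta,t)\mapsto(\varphi_t(\zeta),t)$ has constant cohomology on each segment $\{\zeta\}\times[0,1]$. It is therefore the inverse image of $\mathcal A_0$ under the projection to $\C$ \cite[Proposition 2.7.8]{KS}, and $\mathcal A_1\simeq\varphi_{1*}\mathcal A_0$. Conversely, this construction extends any $A\in{\bf D}$ to a family with $\mathcal A_0=A$. Two families can always be treated with the same $S$ and the same isotopy, so the isomorphism class
$$
TA:=\mathcal A_1\simeq\varphi_{1*}A
$$
depends only on $A$ and $\delta$. We write $T_\delta$ when the motion has to be specified.

The homeomorphism $\varphi_1$ preserves the orientation and fixes $S$ pointwise. Hence $T$ is a bijection on isomorphism classes, and it preserves perverse sheaves and simple perverse sheaves. It commutes with ordinary and perverse cohomology, and with taking composition factors.

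For a local system $L$ on $\C\setminus S$ we set $TL:=\varphi_{1*}L$. This is the usual action of the pure braid $(\delta_t(s))_{s\in S}$ on monodromy representations, and it commutes with duals and tensor products. We identify local systems that agree outside a finite set.

\begin{defi}
A local system $L$ is periodic if for every motion there exists $n\ge1$ such that $T^nL\simeq L$. It is admissible if all its composition factors are periodic.
\end{defi}

A periodic local system is admissible, because $T^n$ permutes its finitely many composition factors. It follows that admissible local systems are stable under direct sums, subquotients, duals and tensor products.

Let $\lambda\in\Qbar^*$, and let $\lambda_*$ be the direct image by $\zeta\mapsto\lambda\zeta$. If $\delta$ is a motion, then so is $\delta'_t(a):=\lambda^{-1}\delta_t(\lambda a)$, and $T_\delta\lambda_*L\simeq\lambda_*T_{\delta'}L$. Thus
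\begin{equation}\label{eq:scaling}
L\text{ is periodic}\iff\lambda_*L\text{ is periodic}.
\end{equation}

\subsection{Compatibility with convolutions}

For $A,B\in{\bf D}$, put $A*B:=R\sigma_!(A\boxtimes B)$, where $\sigma:\C^2\to\C$ is the addition. Let $L$ and $L'$ be local systems on $\C\setminus S$ and $\C\setminus S'$, where $0\in S\cap S'$. We denote by $L*L'$ and $L\odot L'$ the local systems on $\C\setminus(S+S')$ and $\C\setminus SS'$ with stalks
$$
(L*L')_\zeta=H^1_c\big(L(u)\otimes L'(\zeta-u)\big),\qquad(L\odot L')_\zeta=H^1_c\big(L(u)\otimes L'(\zeta/u)\big).
$$
Here the cohomology is that of the punctured $u$-line on which the tensor product is defined. Thus $L*L'$ is the restriction of $\mathcal H^1(A*B)$, where $A$ and $B$ are the extensions by zero of $L$ and $L'$.

\begin{lem}\label{lem:conv}
For any motion we have $T(A*B)\simeq TA*TB$, and hence $T(L*L')\simeq TL*TL'$. If $S'\subset k$, we also have $T(L\odot L')\simeq(TL)\odot L'$.
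\end{lem}

\begin{proof}
We use the following observation. Let $Z$ be a manifold, possibly with boundary, and let $p_1,\ldots,p_r:Z\to\C$ be smooth maps with disjoint graphs. Let $\mathcal K$ be a bounded complex on $\C\times Z$ whose cohomology sheaves are local systems on each graph and on the complement. Then the direct image with proper supports of $\mathcal K$ on $Z$ has locally constant cohomology. Indeed, over a small ball of $Z$ an isotopy makes the graphs constant, and $\mathcal K$ becomes the inverse image of a complex on $\C$, as above.

Extend $A$ and $B$ to families $\mathcal A$ and $\mathcal B$, relative to finite sets $S$ and $S'$. Consider the complex $\mathcal A(u,t)\otimes\mathcal B(\zeta-u,t)$, and let $\mathcal R$ be its direct image with proper supports by $(u,\zeta,t)\mapsto(\zeta,t)$. By proper base change, $\mathcal R_0=A*B$ and $\mathcal R_1=TA*TB$. Above $(\zeta,t)$, the special points of the $u$-line are the $\delta_t(s)$ and the $\zeta-\delta_t(s')$, and
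$$
\delta_t(s)=\zeta-\delta_t(s')\iff\zeta=\delta_t(s+s').
$$
On the open stratum relative to $S+S'$, this never happens. On the arc $\zeta=\delta_t(\rho)$, it happens exactly when $s+s'=\rho$, because $\delta_t$ is injective; this condition does not depend on $t$. The observation therefore applies over each stratum. Hence $\mathcal R$ is a family, which proves the first assertion.

For the last one, we move $L$ and keep $L'$ fixed. The special points are now the $\delta_t(s)$ for $s\in S$, and the $\zeta/s'$ for $s'\in S'\setminus\{0\}$. Since $s'\in k$, we have $s'\delta_t(s)=\delta_t(ss')$. These points are thus pairwise distinct as long as $\zeta\notin\delta_t(SS')$. The observation gives a local system on the open stratum relative to $SS'$, equal to $L\odot L'$ at $t=0$ and to $(TL)\odot L'$ at $t=1$.
\end{proof}

\subsection{The monodromy of the elements of $\Ck$}

For a $G$-function $g=\sum a_nz^n$, the Laplace transform of $E_g$ is
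$$
\widehat g(\zeta):=\frac1\zeta\,g\Big(\frac1\zeta\Big)=\sum_{n=0}^\infty\frac{a_n}{\zeta^{n+1}}.
$$
It can be continued along any path avoiding a suitable finite set $S\subset\Qbar$, which we take to contain $0$. Its branches span a local system $L_g$ of holomorphic functions on $\C\setminus S$. This is the monodromy representation of $g$, written in the variable $\zeta=1/z$.

\begin{theo}\label{th:periodic}
For every $g\in\Ck$, the local system $L_g$ is admissible.
\end{theo}

\begin{proof}
We check that the $G$-functions with $L_g$ admissible satisfy the conditions of Definition~\ref{def:C}. They form a vector space, because $L_{g+h}$ is a subquotient of $L_g\oplus L_h$.

\smallskip

$(a)$ A rigid local system is fixed by $T$, which preserves the conjugacy class of each local monodromy, including the one at infinity. A local system with finite monodromy group is periodic, because there are only finitely many homomorphisms from $\pi_1(\C\setminus S)$ to a given finite group.

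\smallskip

$(b)$ Assume that $L_g$ and $L_h$ are admissible. We have $\widehat{g'}=-\zeta(\zeta\widehat g)'$ and $\widehat{gh}=\zeta\,\widehat g\,\widehat h$. Thus $L_{g'}$ is a quotient of $L_g$, and $L_{gh}$ is a subquotient of $L_g\otimes L_h$. Both are admissible.

For $R$ large and $|\zeta|>2R$, termwise integration gives Hurwitz's formula
$$
\widehat{g*h}(\zeta)=\frac1{2i\pi}\int_{|u|=R}\widehat g(u)\,\widehat h(\zeta-u)\,du.
$$
By Poincar\'e duality, $(L_g*L_h)_\zeta$ is the first homology group of the punctured $u$-line with coefficients in $L_g(u)\otimes L_h(\zeta-u)$. A cycle has compact support, so it remains a cycle when $\zeta$ varies slightly. Integration along cycles therefore defines a morphism from $L_g*L_h$ to the sheaf of holomorphic functions. By the identity theorem, its image is a local system. This image contains $\widehat{g*h}$, so $L_{g*h}$ is a subquotient of $L_g*L_h$.

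By the long exact sequence of cohomology, each composition factor of $L_g*L_h$ occurs in $L*L'$ for some composition factors $L$ of $L_g$ and $L'$ of $L_h$. These are periodic, and hence so is $L*L'$ by Lemma~\ref{lem:conv}. Therefore $L_{g*h}$ is admissible.

\smallskip

$(c)$ Let $L_g$ be admissible and let $h$ be of type $k$. Since $g\odot h=g(z/\lambda)\odot h(\lambda z)$, we may assume by \eqref{eq:scaling} that the singularities of $\widehat h$ lie in $k$. For $R$ large and $|\zeta|>R^2$, we have Hadamard's formula
$$
\widehat{g\odot h}(\zeta)=\frac1{2i\pi}\int_{|u|=R}\widehat g(u)\,\widehat h(\zeta/u)\,\frac{du}u.
$$
As before, each composition factor of $L_{g\odot h}$ occurs in $L\odot L_h$ for some composition factor $L$ of $L_g$. By Lemma~\ref{lem:conv}, $L\odot L_h$ is periodic. Therefore $L_{g\odot h}$ is admissible.
\end{proof}

\section{The monodromy of $g_c$}\label{sec:gc}

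From now on, $c$ is as in Theorem~\ref{th:main}. Let $\omega=e^{2i\pi/3}$ and
$$
\rho_j:=(1+\omega^jc)^3=(1+c^3)+3\omega^jc+3\omega^{2j}c^2,\qquad j=0,1,2.
$$
Since $\omega\in k$, the numbers $\rho_0,\rho_1,\rho_2$ are linearly independent over $k$. Since $c>0$, we have $|\rho_1|=|\rho_2|<\rho_0$. We put $S_c:=\{0,\rho_0,\rho_1,\rho_2\}$.

\subsection{A hypergeometric expression}\label{ssec:pullback}

An identity of MacMahon \cite{macmahon} states that
$$
\sum_{j=0}^n\binom nj^3x^j=\sum_{0\le j\le n/2}\binom{n+j}{3j}\frac{(3j)!}{j!^3}\,x^j(1+x)^{n-2j}.
$$
We take $x=c^3$ and sum over $n$, using $\sum_n\binom{n+j}{3j}v^{n-2j}=(1-v)^{-3j-1}$. This gives
\begin{equation}\label{eq:pullback}
\widehat g_c(\zeta)=\frac1{\zeta-1-c^3}\;{}_2F_1\Big[\frac13,\frac23;1;\phi(\zeta)\Big],\qquad\phi(\zeta):=\frac{27c^3\zeta}{(\zeta-1-c^3)^3}.
\end{equation}
In particular $g_c$ is a $G$-function. The map $\phi$ has a simple zero at $0$, a double zero at $\infty$ and a triple pole at $1+c^3$. It takes the value $1$ at the three distinct points $\rho_j$, because $\rho_j-1-c^3=3\omega^jc(1+\omega^jc)$.

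The hypergeometric equation in \eqref{eq:pullback} has exponents $(0,0)$ at $0$ and at $1$, and $(\frac13,\frac23)$ at $\infty$. Its monodromies around $0$ and $1$ are thus unipotent, and their product has trace $-1$. In a suitable basis they are
$$
U_0=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad U_1=\begin{pmatrix}1&0\\-3&1\end{pmatrix}.
$$
They generate a group $\Gamma\subset SL_2(\Z)$ whose elements are upper unipotent modulo $3$.

Let $L_c$ be the local system of the functions $y(\phi(\zeta))/(\zeta-1-c^3)$, where $y$ runs through the solutions of this equation. These functions are holomorphic at $1+c^3$. Hence $L_c$ is a local system of rank $2$ on $\C\setminus S_c$, with trivial determinant and with a non-trivial unipotent monodromy at each point of $S_c\cup\{\infty\}$. In sectors, its sections are
\begin{equation}\label{eq:growth}
O\big(\big|\log|\zeta-s|\big|\big)\ \text{ as }\zeta\to s\in S_c,\qquad O\big(|\zeta|^{-1}\log|\zeta|\big)\ \text{ as }\zeta\to\infty.
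\end{equation}

\subsection{A motion with an infinite orbit}

\begin{prop}\label{prop:nonper}
The local system $L_c$ is irreducible, is equal to $L_{g_c}$, and is not periodic.
\end{prop}

\begin{proof}
Choose a base point $r$ with $|\rho_1|<r<\rho_0$ and $r\ne1+c^3$. Let $\Pi$ be the group of monodromies along loops contained in the disc $|\zeta|\le r$, and let $P\in\Pi$ be the monodromy along its boundary. Let $U$ be the monodromy along the loop that runs from $r$ to $\rho_0$ on the real axis and turns once around $\rho_0$.

The exterior of the disc contains only the punctures $\rho_0$ and $\infty$. Hence $P^{-1}$ is the product of a $\Gamma$-conjugate of $U_1$ and a $\Gamma$-conjugate of $U_0^2$. If $\gamma\in\Gamma$ has lower right entry $d$, then $d\equiv1\bmod3$ and
$$
\operatorname{tr}\big(U_0^2\,\gamma U_1\gamma^{-1}\big)=2-6d^2\le-4.
$$
Therefore $P^n$ has two distinct eigenvalues for every $n\ne0$. The group $\Pi$ is generated by unipotent matrices. If it preserved a line, all its elements would be unipotent, which $P$ is not. Thus $\Pi$ is irreducible. So is $L_c$, which then coincides with its non-zero subsystem $L_{g_c}$.

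We apply Lemma~\ref{lem:motion} to $\rho_0,\rho_1,\rho_2$, with the constant loop at $\rho_0$ and the loops $\rho_1e^{2i\pi t}$ and $\rho_2e^{2i\pi t}$. For $\varepsilon$ small, the braid induced on $S_c$ is a full turn of the three points inside the disc. The corresponding mapping class is the Dehn twist along $|\zeta|=r$. Up to isomorphism, $T^nL_c$ is thus obtained by conjugating $\Pi$ by $P^{\pm n}$ and leaving $U$ unchanged.

Suppose that $T^nL_c\simeq L_c$ with $n\ge1$. By Schur's lemma for $\Pi$, an isomorphism is given by a scalar multiple of $P^{\pm n}$. This matrix must commute with $U$. That is impossible, since $P^n$ has distinct eigenvalues and $U$ is not diagonalizable.
\end{proof}

Together with Theorem~\ref{th:periodic}, this proves that $F_c\notin\Ek$.

\section{The differential equation of $F_c$}\label{sec:fourier}

We shall use two known results; see \cite[\S\S3--4]{andre}, and also \cite{AF}. The minimal differential equation of a $G$-function is Fuchsian, by the theorems of Chudnovsky and Katz. Every $E$-function satisfies an equation over $\Qbar[z]$ whose leading coefficient is a power of $z$, by a theorem of Andr\'e.

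\subsection{The Fourier--Laplace transform}\label{ssec:FL}

We identify $\calD:=\C[\zeta,\frac d{d\zeta}]$ with $\C[z,\frac d{dz}]$ by setting $z=-\frac d{d\zeta}$ and $\frac d{dz}=\zeta$. The map $\zeta^{-n-1}\mapsto z^n/n!$ is then an isomorphism of $\calD$-modules
\begin{equation}\label{eq:laplace}
\C((1/\zeta))/\C[\zeta]\simeq\C[[z]],
\end{equation}
which sends $\widehat g$ to $E_g$.

A perverse sheaf $A\in{\bf D}$ is the de Rham complex of a unique holonomic $\calD$-module $\mathcal M$ with regular singularities, infinity included. We put $\Phi(A):=\C(z)\otimes_{\C[z]}\mathcal M$, a differential module over $\C(z)$. The following properties are standard; see \cite[Chapters 2 and 12]{katzESDE}, \cite[Chapter 2]{katzRLS} and \cite{malgrange}.
\begin{enumerate}
\item[(F1)] The functor $\Phi$ is exact and kills constant perverse sheaves. It sends non-constant simple perverse sheaves to irreducible modules, injectively on isomorphism classes.
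\item[(F2)] We have $\Phi(A)\otimes\Phi(B)\simeq\Phi\big({}^p\mathcal H^0(A*B)\big)$.
\item[(F3)] The module $\Phi(A)$ has no singularity in $\C^*$ and is regular at $0$. Over $\C((1/z))$, it is a direct sum of regular modules twisted by exponentials $e^{sz}$. The rank of the summand indexed by $s$ is the dimension of the space of vanishing cycles of $A$ at $s$.
\end{enumerate}

A simple perverse sheaf is either a skyscraper sheaf, which is fixed by $T$, or the middle extension of an irreducible local system. In the second case, the dimension in (F3) is the rank of $U_s-1$, where $U_s$ is the local monodromy at $s$.

Consider the direct sums of modules $\Phi(A)$ with $A\in{\bf D}$ simple and non-constant. By (F1), a motion acts bijectively on their isomorphism classes, through $T\Phi(A):=\Phi(TA)$. Tensor products of semisimple modules are semisimple. By (F2) and Lemma~\ref{lem:conv}, this class of modules is therefore stable under tensor products, and
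\begin{equation}\label{eq:tensor}
T(M\otimes M')\simeq TM\otimes TM'.
\end{equation}
We call such a module {\em periodic} if, for every motion, it is fixed by some power of $T$. We call a differential module {\em admissible} if all its composition factors are periodic modules of this kind.

\begin{lem}\label{lem:adm}
For $f\in\Ek$, the module $M_f:=\C(z)[\frac d{dz}]f$ is admissible. So is $\C(z)z^be^{az}$ for $a\in\Qbar$ and $b\in\C$. If $N$ is admissible, then so is every object of the Tannakian category generated by $N$.
\end{lem}

\begin{proof}
Write $f=E_g$ with $g\in\Ck$. The minimal equation of $\widehat g$ is Fuchsian, so $L_g$ is its whole local system of solutions. The module $\calD\widehat g$ is thus regular holonomic, with algebraic singularities. The composition factors of its de Rham complex are skyscraper sheaves, and middle extensions of the duals of the composition factors of $L_g$. By \eqref{eq:laplace}, $M_f$ is a quotient of $\C(z)\otimes_{\C[z]}\calD\widehat g$. The first assertion now follows from Theorem~\ref{th:periodic} and (F1).

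The module $\C(z)z^be^{az}$ comes from a skyscraper sheaf or from a local system of rank one. Both are fixed by $T$.

By (F3), $\det N$ and its dual are modules of this form. Any irreducible object of the category generated by $N$ occurs in a tensor product of composition factors of $N$ and copies of the dual of $\det N$. By \eqref{eq:tensor}, some power of $T$ fixes this product. It then permutes the irreducible summands, so these are periodic.
\end{proof}

\subsection{The Galois group}

\begin{prop}\label{prop:galois}
The module $M_{F_c}$ is isomorphic to $\Phi(A_c)$, where $A_c$ is the middle extension of $L_c$. It is irreducible of rank $4$, its exponentials at infinity are the $e^{sz}$ with $s\in S_c$, and its differential Galois group contains $SL_4(\C)$.
\end{prop}

\begin{proof}
We first show that $\calD\widehat g_c$ is simple. It has no $\C[\zeta]$-torsion, and it becomes irreducible over $\C(\zeta)$ by Proposition~\ref{prop:nonper}. If it were not simple, it would therefore have a quotient $\C[\zeta,(\zeta-s)^{-1}]/\C[\zeta]$ for some $s\in\C$. The image of $\widehat g_c$ in this quotient would be a polar part, of some order $n\ge1$, killed by the minimal operator $\Lambda$ of $\widehat g_c$.

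Normalize $\Lambda$ to have coprime polynomial coefficients. As it is Fuchsian, we have
$$
\Lambda(\zeta-s)^{-n}=\chi(-n)(\zeta-s)^{-n+e}+\text{higher powers of }\zeta-s,
$$
where $e\le0$ and $\chi$ is the indicial polynomial at $s$. Thus $\chi(-n)=0$. But $\Lambda$ has no negative exponent at a finite point, since its solutions are holomorphic outside $S_c$ and satisfy \eqref{eq:growth}. Hence $\calD\widehat g_c$ is simple.

Since $L_c$ is self-dual, \eqref{eq:laplace} now gives $M_{F_c}\simeq\Phi(A_c)$. By (F1) and (F3), this module is irreducible of rank $4$, and each $e^{sz}$ with $s\in S_c$ occurs once.

Let $G$ be its Galois group, and let $G_\infty\subset G$ be the formal Galois group at infinity. In a basis $(e_s)_{s\in S_c}$ of formal solutions, $G_\infty$ is diagonal. It contains the torus $\operatorname{diag}(1,*,*,*)$, because the $\rho_j$ are linearly independent over $\Q$; see \cite[Chapter 3]{vdPS}. The group $G/G^0$ belongs to a finite extension of $\C(z)$ unramified outside $0$ and $\infty$. Such an extension is totally ramified at $\infty$, so $G=G^0G_\infty$.

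Let $\mathfrak g$ be the Lie algebra of $G$. Then $\mathfrak g+\C$ contains all diagonal matrices. It is therefore spanned by them and by some elementary matrices $E_{s,s'}$, $s\ne s'$, which lie in $\mathfrak g$. Fix $s'$. The span of $e_{s'}$ and of the $e_s$ such that $E_{s,s'}\in\mathfrak g$ is stable under $\mathfrak g$ and $G_\infty$, hence under $G$. By irreducibility it is the whole space. Thus $\mathfrak g$ contains every $E_{s,s'}$, and $G\supset SL_4(\C)$.
\end{proof}

\subsection{Absence of exceptional points}

The next lemma is the reason why no algebraic point has to be excluded in Theorem~\ref{th:main}$(ii)$.

\begin{lem}\label{lem:nozero}
For $\alpha\in\Qbar^*$, the series $F_c(z)/(z-\alpha)$ is not an $E$-function.
\end{lem}

\begin{proof}
Assume that it equals $E_h$ for a $G$-function $h$. Then $\widehat h'+\alpha\widehat h=-\widehat g_c$, so $\widehat h$ can be continued along every path in $\C\setminus S_c$. The map $y\mapsto-y'-\alpha y$ sends $L_h$ onto $L_c$. It is injective, because the sections of $L_h$ have moderate growth at infinity and $e^{-\alpha\zeta}$ does not.

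Let $y_1,y_2$ be a local basis of $L_h$, with images $v_1,v_2$. The function $w=y_1v_2-y_2v_1$ is single-valued, since $\det L_c$ is trivial. Integrating $y_i'+\alpha y_i=-v_i$ and using \eqref{eq:growth}, we see that the $y_i$ are bounded in sectors at each $s\in S_c$. Hence $w$ is entire.

Near infinity, $y_i=p_i+q_i\log\zeta$ with $p_i$ and $q_i$ meromorphic at $\infty$. Since $\alpha\neq0$, comparing leading terms in $y_i'+\alpha y_i=-v_i$ shows that $p_i$ and $q_i$ vanish at $\infty$. Thus $w$ tends to $0$ at infinity, and $w=0$.

Locally we can then write $y_i=Rv_i$, with the same meromorphic function $R$ for $i=1,2$. Both $v_1$ and $v_2$ satisfy $Rv'+(R'+\alpha R+1)v=0$. They are linearly independent, so $R=0$ and $R'+\alpha R+1=0$, which is absurd.
\end{proof}

\section{Application to Siegel's problem: proof of Theorem \ref{th:main}}\label{sec:proof}

We need one elementary fact on representations.

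\begin{lem}\label{lem:root}
Let $V$ and $V'$ be irreducible representations of a complex linear algebraic group $G$, with $V$ irreducible under $G^0$. If $V^{\otimes d}\simeq V'^{\otimes d}$ for some $d\ge1$, then $V'\simeq V\otimes\psi$ for a character $\psi$ with $\psi^d=1$.
\end{lem}

\begin{proof}
The traces satisfy $\chi_V^d=\chi_{V'}^d$. The variety $G^0$ is irreducible and both traces are positive at the identity, so $\chi_V=\chi_{V'}$ on $G^0$. Hence $V$ and $V'$ are isomorphic under $G^0$, and $V'\simeq V\otimes\psi$ with $\psi=\operatorname{Hom}_{G^0}(V,V')$. By Burnside's theorem, $\chi_V$ does not vanish identically on any component of $G$. Therefore $\psi^d=1$.
\end{proof}

\subsection{Independence of the functions}\label{ssec:functions}

Let $\alpha_1,\ldots,\alpha_m\in\Qbar^*$ have pairwise distinct moduli, and let $f_1,\ldots,f_r\in\Ek$. We claim that
\begin{equation}\label{eq:claim}
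\begin{gathered}
\text{the functions }F_c^{(j)}(\alpha_iz),\ 1\le i\le m,\ 0\le j\le3,\text{ are}\\
\text{algebraically independent over }\C(z,f_1,\ldots,f_r).
\end{gathered}
\end{equation}
The case $m=1$, $\alpha_1=1$ gives assertion $(i)$.

Let $M_i$ be the module generated by $F_c(\alpha_iz)$. By Proposition~\ref{prop:galois}, it is the image under $\Phi$ of the middle extension of $(\alpha_i)_*L_c$, and its Galois group contains $SL_4(\C)$. By Proposition~\ref{prop:nonper} and \eqref{eq:scaling}, it is not periodic.

The exponentials of $M_i$ at infinity are indexed by $\alpha_iS_c$, and these sets have distinct diameters. For $i\ne j$, it follows that $M_i$ is not a twist of $M_j$, or of its dual, by a module of rank one. Under these conditions, the Goursat--Kolchin--Ribet criterion \cite[Proposition 1.8.2]{katzESDE} states that
$$
G:=\Gal(M_1\oplus\cdots\oplus M_m)\supset SL_4(\C)^m.
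$$

Let $N$ be the direct sum of the $M_{f_\ell}$ and of the $\det M_i$. It is admissible by Lemma~\ref{lem:adm}. Let $H$ be the kernel of the surjection
$$
\Gal(N\oplus M_1\oplus\cdots\oplus M_m)\longrightarrow\Gal(N).
$$
We view $H$ as a normal subgroup of $G$. It is contained in $SL_4(\C)^m$.

Suppose that $H$ acts by scalars on the $i$-th factor. These scalars are fourth roots of unity, so $M_i^{\otimes4}$ lies in the Tannakian category generated by $N$. It is thus admissible. Being semisimple, it is periodic. Given a motion, there is then by \eqref{eq:tensor} an integer $n\ge1$ such that
$$
(T^{n\ell}M_i)^{\otimes4}\simeq M_i^{\otimes4}\qquad\text{for all }\ell\ge0.
$$
By Lemma~\ref{lem:root}, $T^{n\ell}M_i\simeq M_i\otimes\Psi_\ell$, where $\Psi_\ell$ has rank one and $\Psi_\ell^{\otimes4}$ is trivial. As a submodule of $\operatorname{Hom}(M_i,T^{n\ell}M_i)$, the module $\Psi_\ell$ has no singularity in $\C^*$. It is therefore one of the four modules $\C(z)z^{j/4}$. Two of the $T^{n\ell}M_i$ are then isomorphic, so a power of $T$ fixes $M_i$. Since the motion was arbitrary, $M_i$ is periodic, a contradiction.

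Hence, for each $i$, some element of $H$ has a non-scalar $i$-th component. Its commutators with the $i$-th factor $SL_4(\C)$ lie in $H$, and they are not all central. Thus $H$ meets this factor in a non-central normal subgroup, and so contains it. This proves that $H=SL_4(\C)^m$.

Now consider a polynomial relation over $\C(z,f_1,\ldots,f_r)$ between the functions in \eqref{eq:claim}. Its coefficients are fixed by $H$. It therefore remains true when the $F_c(\alpha_iz)$ are replaced, independently, by arbitrary non-zero solutions of their differential equations. As the Wronskians of these equations do not vanish, the relation is trivial. This proves \eqref{eq:claim}.

\subsection{Independence of the values}

We use the Siegel--Shidlovskii theorem \cite{shid} in the following form. Suppose that $E$-functions $y_1,\ldots,y_n$ satisfy a system $Y'=BY$, where $B\in M_n(\Qbar(z))$ has no pole at $1$. Then the transcendence degree of $y_1(1),\ldots,y_n(1)$ over $\Qbar$ equals that of $y_1,\ldots,y_n$ over $\Qbar(z)$.

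By Andr\'e's theorem, the $\Qbar[z,1/z]$-module generated by $F_c$ and its derivatives is finitely generated. It is torsion-free of rank $4$, hence free. Let $F_1,\ldots,F_4$ be a basis of it consisting of $E$-functions. They satisfy a differential system with no pole in $\C^*$. Write
$$
F_c=p_1F_1+\cdots+p_4F_4,\qquad p_j\in\Qbar[z,1/z].
$$
The $p_j$ have no common zero $\alpha\in\Qbar^*$. Otherwise the power series $F_c/(z-\alpha)$ would be an $E$-function, contrary to Lemma~\ref{lem:nozero}.

Since $\Ek$ is stable under $z\mapsto\lambda z$, any finite subset of ${\bf K}_k$ lies in a field $K=\Qbar(f_1(1),\ldots,f_r(1))$ with $f_\ell\in\Ek$. After adding derivatives, we may assume by Andr\'e's theorem that the $f_\ell$ satisfy a system with no pole in $\C^*$.

By \eqref{eq:claim}, the $4m$ functions $F_j(\alpha_iz)$ are algebraically independent over $\Qbar(z,f_1,\ldots,f_r)$. We apply the Siegel--Shidlovskii theorem twice: to the $f_\ell$ alone, and to the $f_\ell$ together with these functions. It shows that the $4m$ numbers $F_j(\alpha_i)$ are algebraically independent over $K$. Each $F_c(\alpha_i)$ is a non-zero linear form, with algebraic coefficients, in $F_1(\alpha_i),\ldots,F_4(\alpha_i)$. Hence the $F_c(\alpha_i)$ are algebraically independent over $K$, and $(ii)$ follows.

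\medskip

It remains to find $c$ when $k\ne\Qbar$. As $k$ contains $\sqrt{-1}$, the extension $\Qbar/k$ is infinite by the Artin--Schreier theorem, and it is generated by real numbers. Some real number field $\Q(c)$, with $c>0$, therefore satisfies $[k(c):k]\ge4$. Then $1,c,c^2,c^3$ are linearly independent over $k$. The proof of Theorem~\ref{th:main} is complete.

\section{The analogous result for $G$-functions}\label{sec:G}

The space $\Ck$ is also a ring for the ordinary product, and the same obstruction applies to it. We obtain only a functional statement, since the Siegel--Shidlovskii theorem does not hold for $G$-functions.

\begin{theo}
Let $c$ be as in Theorem~\ref{th:main}. Then $g_c$ and $g_c'$ are algebraically independent over the field generated by $\Ck$.
\end{theo}

\begin{proof}
Let $h_1,\ldots,h_r\in\Ck$ and $N=L_{h_1}\oplus\cdots\oplus L_{h_r}$. This local system is admissible by Theorem~\ref{th:periodic}. All the equations involved are Fuchsian, so their Galois groups are the Zariski closures of their monodromy groups. The group of $L_c$ is $SL_2(\C)$, because it is irreducible and contains a non-trivial unipotent element. The kernel $H$ of $\Gal(N\oplus L_c)\to\Gal(N)$ is a normal subgroup of it.

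Suppose that $H\subset\{\pm1\}$. Then $L_c^{\otimes2}$ lies in the Tannakian category generated by $N$. It is admissible and semisimple, hence periodic. Given a motion, Lemma~\ref{lem:root} provides $n\ge1$ such that every $T^{n\ell}L_c$ is the twist of $L_c$ by a homomorphism $\pi_1(\C\setminus S_c)\to\{\pm1\}$. There are only finitely many such homomorphisms, so a power of $T$ fixes $L_c$. This contradicts Proposition~\ref{prop:nonper}.

Therefore $H=SL_2(\C)$, and we conclude as at the end of \S\ref{ssec:functions}.
\end{proof}

\noindent Keywords: $E$-functions, $G$-functions, Siegel's problem, Braid group actions, Algebraic independence.

\medskip

\noindent MSC 2020: 11J91 (Primary); 33C20, 34M35, 34M56 (Secondary).

\end{document}
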